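\documentclass{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{A simpler proof of the Jahn--Raz bound\\ for the $k$-variate Elekes--R\'onyai theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f\in\RR[x_1,\ldots,x_k]$ have rank $r\ge 2$, and let $A_1,\ldots,A_k$ be sets of $n$ real numbers. Jahn and Raz~\cite{JR} deduced from the Sharir--Zahl incidence theorem that
$$
|f(A_1,\ldots,A_k)|=\Omega\left(n^{\frac{5r-4}{2r}-\eps}\right)\qquad\text{for all }\eps>0.
$$
We give a short direct proof, which uses no incidence theorem and no algebraic geometry. Beyond calculus and linear algebra, it needs only the crossing lemma and polynomial partitioning for a finite set of points in $\RR^3$. It also reduces the loss of $n^\eps$ to a power of $\log n$.
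\end{abstract}

\section{Introduction}

A polynomial is expected to take many values on a large Cartesian product, unless it is addition or multiplication in disguise. Elekes and R\'onyai~\cite{ER} proved this in two variables: if $f\in\RR[x,y]$ is neither $h(p(x)+q(y))$ nor $h(p(x)q(y))$, with $h,p,q$ univariate polynomials, then $f$ takes $\omega(n)$ values on every $n\times n$ grid. Raz, Sharir, and Solymosi~\cite{RSS} raised this to $\Omega(n^{4/3})$, and Solymosi and Zahl~\cite{SoZa} to $\Omega(n^{3/2})$.

For $f\in\RR[x_1,\ldots,x_k]$, write $f(A_1,\ldots,A_k)$ for the set of values of $f$ on $A_1\times\cdots\times A_k$. Outside the analogous special forms, the bound $\Omega(n^{3/2})$ is due to Raz, Sharir, and De Zeeuw~\cite{RSZ} for $k=3$, and to Raz and Shem Tov~\cite{RST} for larger $k$.

Jahn and Raz~\cite{JR} obtained larger exponents in terms of the following invariant. Expand
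$$
f=\sum_i\alpha_i(x_2,\ldots,x_k)\,x_1^i,
$$
and call $T=(\alpha_0,\alpha_1,\ldots)$ the \emph{coefficient map}. Let ${\rm rank}_{x_1}(f)$ be the rank of its Jacobian matrix $J_T$, that is, the largest order of a minor of $J_T$ that is not the zero polynomial. The numbers ${\rm rank}_{x_i}(f)$ are defined in the same way, and ${\rm rank}(f)$ is the largest of them.

\begin{thm}[{\bf Jahn--Raz~\cite{JR}}]\label{thm:JR}
Suppose that $k\ge3$ and that $f\in\RR[x_1,\ldots,x_k]$ has rank $r\ge2$. For all $\eps>0$ and all $n$-element sets $A_1,\ldots,A_k\subset\RR$,
$$
|f(A_1,\ldots,A_k)|=\Omega\left(n^{\frac{5r-4}{2r}-\eps}\right),
$$
with an implied constant depending only on $\deg f$, $r$, and $\eps$.
\end{thm}

Their proof is a reduction to the incidence theorem of Sharir and Zahl~\cite{ShZa}, and the difficulty lies in that theorem. Sharir and Zahl first cut algebraic curves into pseudo-segments. For this they use Guth's partitioning theorem for varieties~\cite{Guth}, the method of Aronov and Sharir for eliminating depth cycles~\cite{AS18}, and the tangency bound of Ellenberg, Solymosi, and Zahl~\cite{ESZ}. They then amplify the resulting incidence bound by further partitioning, in the parameter space of the curves.

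\paragraph{Our results.}
We replace this whole chain by a direct argument, which gives slightly more than Theorem~\ref{thm:JR}. Logarithms are to base $2$.

\begin{thm}\label{thm:main}
Suppose that $k\ge3$ and that $f\in\RR[x_1,\ldots,x_k]$ has degree at most $D$ and rank $r\ge2$. For all $n\ge2$ and all $n$-element sets $A_1,\ldots,A_k\subset\RR$,
\begin{equation}\label{eq:main}
|f(A_1,\ldots,A_k)|=\Omega\left(n^{\frac{5r-4}{2r}}\big/\log^{\kappa}n\right).
\end{equation}
Here $\kappa$ depends only on $D$, and the implied constant only on $D$ and $r$.
\end{thm}

Ignoring logarithms, the exponent arises as follows when $k=r+1$. Cut $A_2\times\cdots\times A_k$ into subgrids of side $n^{2/r}$. Each subgrid gives $n^2$ polynomials in $x_1$. These are few enough that their graphs seldom meet twice between consecutive elements of $A_1$, and so, by the crossing lemma, they take at least $n^{3/2}$ values at an average $a\in A_1$. But for fixed $a$, an average subgrid accounts for at most a fraction $n^{2/r-1}$ of the image of $f$. Hence the image has size at least $n^{3/2}\cdot n^{1-2/r}$.

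The outline, namely counting lenses, counting crossings, and localizing the parameters, is that of Aronov and Sharir~\cite{AS02} and of Sharir and Zahl~\cite{ShZa}. The simplification comes from three changes.
\begin{enumerate}
\item We partition the lenses instead of the curves, by marking one point on each lens, and we run the recursion on the number of lenses per curve. Guth's theorem for varieties is then not needed.
\item One calculus lemma (Lemma~\ref{lem:loop}) keeps all but a few lenses away from the partitioning surface. It applies equally to tangent curves and to curves inside the surface. It replaces both the depth-cycle analysis and the tangency bound.
\item We pass to one subgrid by averaging. This replaces the amplification step and removes the $\eps$. On a subgrid, a dimension count shows that there are many distinct curves, so the study of the fibers of $T$ in~\cite{JR} is not needed either.
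\end{enumerate}

Several ingredients are borrowed. Counting non-overlapping lenses goes back to Tamaki and Tokuyama~\cite{TT}. The statement of Proposition~\ref{prop:lens} follows from~\cite[Theorem 1.1]{ShZa}; our contribution is its proof. That proof keeps the lifting by slopes from~\cite{ESZ,ShZa} and the idea of recursing on loops inside cells from~\cite{AS18,ShZa}. Aronov, Ezra, and Zahl~\cite{AEZ} avoid Guth's theorem in another way, by constructing a decomposition for the curves themselves. Descending through successive derivatives is the mechanism of Thom's lemma (see~\cite{BCR}). The use of the crossing lemma is Sz\'ekely's~\cite{Sze}, and cutting Cartesian products into blocks is a familiar device (see~\cite{SdZ,SoZa}).

\paragraph{Organization of the paper.}
Section~\ref{sec:pre} states the two results that we quote. Section~\ref{sec:lens} bounds the number of lenses and deduces that a family of polynomials takes many values. Section~\ref{sec:special} treats the case $k=r+1$, and Section~\ref{sec:main} reduces Theorem~\ref{thm:main} to it.

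\section{Partitions and crossings}\label{sec:pre}

The first tool is proved by bisecting a point set $\lceil\log t\rceil$ times with the polynomial ham sandwich theorem, and multiplying the bisecting polynomials.

\begin{thm}[{\bf Guth--Katz~\cite[Theorem 4.1]{GK}}]\label{thm:GK}
For every finite $S\subset\RR^3$ and every real $t\ge1$, there is a nonzero $Q\in\RR[x,y,z]$ of degree $O(t^{1/3})$ such that each connected component of $\{Q\ne0\}$ contains at most $|S|/t$ points of $S$.
\end{thm}

We call these components \emph{cells}. The second tool is the crossing lemma.

\begin{thm}[{\bf Ajtai--Chv\'atal--Newborn--Szemer\'edi~\cite{ACNS}, Leighton~\cite{Lei}}]\label{thm:cross}
Let a simple graph on a finite nonempty set $P\subset\RR^2$ be drawn with $e\ge4|P|$ straight edges, none containing a vertex in its interior. Then $\Omega(e^3/|P|^2)$ pairs of edges cross.
\end{thm}

\section{Lenses between graphs of polynomials}\label{sec:lens}

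Fix $D\ge1$. In this section $\Gamma$ denotes a set of $N\ge 1$ polynomials in $\RR[x]$ of degree at most $D$, and all constants depend only on $D$.

A \emph{lens} of $\Gamma$ is a triple $(p,q,[u,v])$, with $p,q\in\Gamma$ and $u<v$, such that $p-q$ vanishes at $u$ and $v$ and is positive between them. Its \emph{sides} are $p$ and $q$. Two distinct polynomials of $\Gamma$ agree in at most $D$ points, so each is a side of at most $DN$ lenses. A family of lenses is \emph{non-overlapping} if any two of its members that share a side have intervals with disjoint interiors.

\begin{prop}\label{prop:lens}
There is $c=c(D)>0$ such that every non-overlapping family of lenses of $\Gamma$ has $O(N^{3/2}\log^cN)$ members.
\end{prop}

The \emph{lift} of $p$ is the curve $\hat p(x)=(x,p(x),p'(x))$ in $\RR^3$. The \emph{loop} of a lens $(p,q,[u,v])$ is the union of the arcs $\hat p([u,v])$ and $\hat q([u,v])$ with the segments from $\hat p(u)$ to $\hat q(u)$ and from $\hat p(v)$ to $\hat q(v)$. It is a connected set. The two segments are vertical, meaning that only $z$ varies along them, and they may be single points.

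\begin{lem}\label{lem:loop}
Let $(p,q,[u,v])$ be a lens and let $R\in\RR[x,y,z]$. Suppose that each of the polynomials $R\circ\hat p$ and $R\circ\hat q$ either is identically zero or has no root in $[u,v]$. If $\partial_zR$ has no zero on the loop, then neither does $R$.
\end{lem}

\begin{proof}
The loop is connected, so we may assume that $\partial_zR>0$ on it. Put $w=p-q$. Then
$$
R\circ\hat p-R\circ\hat q=Uw+Vw',
$$
where $U(x)$ and $V(x)$ are the averages of $\partial_yR$ and $\partial_zR$ over the segment from $\hat q(x)$ to $\hat p(x)$. These functions are continuous, and $V(u),V(v)>0$. Since $u$ and $v$ are roots of the nonzero polynomial $w$, the ratio $w'/w$ tends to $+\infty$ as $x\downarrow u$ and to $-\infty$ as $x\uparrow v$. So the difference $R\circ\hat p-R\circ\hat q=w\,(U+Vw'/w)$ takes both positive and negative values on $(u,v)$.

By hypothesis, each of $R\circ\hat p$ and $R\circ\hat q$ has a constant sign in $\{-,0,+\}$ on $[u,v]$. As their difference changes sign, these two signs are equal and nonzero. Finally, $R$ is monotone along the two vertical segments, so it has the same sign there.
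\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lens}]
For real $L\ge1$, let $\phi(L)$ be the supremum of $|\Lambda|/|\Gamma|$ over all $\Gamma$ and all non-overlapping families $\Lambda$ of at most $L$ lenses of $\Gamma$. Trivially $\phi(L)\le L$. We show that
\begin{equation}\label{eq:rec}
\phi(L)=O\left(L^{1/3}+L^{1/6}\phi(L^{1/2})\right).
\end{equation}

Given $\Gamma$ and $\Lambda$, mark one point on the loop of each lens of $\Lambda$, choosing these points distinct. Theorem~\ref{thm:GK}, with $t=L^{1/2}$, gives a nonzero $Q$ of degree at most $E$, where $1\le E=O(L^{1/6})$, with at most $L^{1/2}$ marked points in each cell. Let $d$ be the degree of $Q$ in $z$, and put $Q_j=\partial_z^jQ$ for $0\le j\le d$. Thus $Q_d$ is a nonzero polynomial in $x$ and $y$ alone. Discard a lens if one of its sides $p$ satisfies either of the following:
\begin{enumerate}
\item[(a)] $Q_d(x,p(x))$ is identically zero;
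\item[(b)] some $Q_j\circ\hat p$ is not identically zero, but has a root in the interval of the lens.
\end{enumerate}
As a polynomial in $y$ over the field $\RR(x)$, $Q_d$ has at most $E$ roots $p$. So (a) discards at most $DEN$ lenses. For a fixed $p$, the nonzero polynomials $Q_j\circ\hat p$ have at most $(E+1)DE$ roots in total, and each root lies in the intervals of at most two lenses of $\Lambda$ with side $p$. Altogether we discard $O(E^2N)$ lenses.

Consider a remaining lens. The polynomial $Q_d$ has no zero on its two arcs and is constant on vertical segments, so it has no zero on the loop. Applying Lemma~\ref{lem:loop} to $Q_{d-1},\ldots,Q_0$ in turn, we find that $Q$ has no zero on the loop. Hence the loop lies in a single cell.

For a cell $\tau$, let $\Gamma_\tau$ consist of the polynomials of $\Gamma$ whose lifts meet $\tau$. The lenses of $\Lambda$ with loops in $\tau$ form a non-overlapping family of at most $L^{1/2}$ lenses of $\Gamma_\tau$, so their number is at most $\phi(L^{1/2})|\Gamma_\tau|$. Since $Q\circ\hat p$ has degree at most $DE$, each lift meets at most $DE+1$ cells. Therefore
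$$
|\Lambda|\le O(E^2N)+(DE+1)N\phi(L^{1/2}),
$$
which proves \eqref{eq:rec}.

By \eqref{eq:rec}, the function $\psi(L)=1+\phi(L)/L^{1/3}$ satisfies $\psi(L)\le C\psi(L^{1/2})$ for a constant $C\ge2$. Taking $\lceil\log\log L\rceil$ square roots brings any $L\ge2$ into $[1,2]$, where $\psi\le3$. Hence $\psi(L)=O((\log L)^{\log C})$. A non-overlapping family of exactly $L\ge2$ lenses of $\Gamma$ thus satisfies
$$
L\le N\phi(L)=O\left(NL^{1/3}(\log L)^{\log C}\right).
$$
Since $L\le DN^2$, the proposition follows with $c=\frac32\log C$.
\end{proof}

For $a\in\RR$, write $\Gamma(a)=\{p(a)\mid p\in\Gamma\}$.

\begin{cor}\label{cor:values}
Let $A$ be a set of $n$ real numbers, with $n$ sufficiently large. If $n\le N\le n^2/\log^{2c+1}n$, then
$$
\sum_{a\in A}|\Gamma(a)|=\Omega\left(n^{3/2}N^{1/2}\right).
$$
\end{cor}

\begin{proof}
Let $a_1<\cdots<a_n$ be the elements of $A$. The sum in question is the size of $P=\{(a,p(a))\mid a\in A,\ p\in\Gamma\}$. For each $p\in\Gamma$ and each $i<n$, draw the straight segment from $(a_i,p(a_i))$ to $(a_{i+1},p(a_{i+1}))$. The distinct segments are the edges of a simple graph on $P$, and none has a vertex in its interior. Let $e$ be their number.

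For each edge, split the polynomials that produce it into disjoint pairs, with at most one left over. If the edge lies over $[a_i,a_{i+1}]$, then the two members of a pair agree at $a_i$ and $a_{i+1}$, so they form a lens whose interval lies in $[a_i,a_{i+1}]$. Choose one such lens for every pair. The resulting family is non-overlapping, because each polynomial is used at most once for each $i$. By Proposition~\ref{prop:lens}, its size is $L=O(Nn/\sqrt{\log n})$. So, for large $n$,
$$
e\ge N(n-1)-2L\ge Nn/2.
$$

If the segments of $p$ and $q$ over $[a_i,a_{i+1}]$ cross, then $p-q$ has a root in $(a_i,a_{i+1})$. Hence at most $DN^2$ pairs of edges cross. By Theorem~\ref{thm:cross}, either $|P|>e/4$ or $e^3/|P|^2=O(N^2)$. As $N\ge n$, both cases give $|P|=\Omega(n^{3/2}N^{1/2})$.
\end{proof}

\section{A special case}\label{sec:special}

From now on, implied constants depend only on $D$ and $r$. We may assume that $n$ is large in terms of $D$ and $r$, since \eqref{eq:main} is trivial for bounded $n$.

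\begin{prop}\label{prop:special}
Let $r\ge2$ and $k=r+1$, and let $f\in\RR[x_1,\ldots,x_k]$ have degree at most $D$ and ${\rm rank}_{x_1}(f)=r$. Then \eqref{eq:main} holds, with $\kappa=c(D)+1$, for all $n$-element sets $A_1,\ldots,A_k\subset\RR$.
\end{prop}

\begin{proof}
Write $B=f(A_1,\ldots,A_k)$ and $\mathbf y=(x_2,\ldots,x_k)$, and set
$$
N=\left\lfloor n^2/\log^{2c+1}n\right\rfloor,\qquad t=\lceil N^{1/r}\rceil,\qquad s=rDt,\qquad m=\lfloor n/s\rfloor.
$$
Since $r\ge2$, we have $s=o(n)$, and so $m=\Omega(n/N^{1/r})$. In each of $A_2,\ldots,A_k$, choose $m$ disjoint blocks of $s$ consecutive elements. A \emph{subgrid} is a product of $r$ blocks, one from each set, and a \emph{box} is the convex hull of a subgrid. There are $m^r$ boxes, and they are pairwise disjoint.

\begin{clm}\label{clm:many}
For every subgrid $G$, at least $N$ of the polynomials $f(\cdot,\mathbf y)$, $\mathbf y\in G$, are distinct.
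\end{clm}

\begin{proof}
Choose $r$ of the coefficients $\alpha_i$ so that the map $F:\RR^r\to\RR^r$ they form has a Jacobian determinant that is not identically zero. It suffices to show that $|F(G)|\ge t^r$. The polynomials on $\RR^r$ of degree less than $t$ in each variable form a space of dimension $t^r$. So if $|F(G)|<t^r$, some nonzero $H$ in this space vanishes on $F(G)$. Then $H\circ F$ has degree less than $s$ and vanishes on a product of $s$-element sets, so it is identically zero. This is impossible, since $F(\RR^r)$ contains a nonempty open set by the inverse function theorem.
\end{proof}

The next fact is standard, and we include an elementary proof.

\begin{clm}\label{clm:boxes}
A nonzero polynomial $g(\mathbf y)$ of degree at most $D$ has zeros in only $O(m^{r-1})$ boxes.
\end{clm}

\begin{proof}
We use induction on the degree, the case of a constant being trivial. Let $g$ be nonconstant. Set aside the boxes in which some first partial derivative of $g$ has a zero without being identically zero. By induction there are $O(m^{r-1})$ of them.

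On any other box, each first partial derivative has constant sign. So the minimum and maximum of $g$ on the box, which are distinct, are attained at vertices. If $g$ has a zero in the box, then its sign in $\{-,0,+\}$ is not the same at all vertices, and hence differs at the two ends of some edge. That edge contains a zero of $g$, and $g$ does not vanish identically on its line. The edges of all the boxes lie on $r(2m)^{r-1}$ lines. Each line carries at most $D$ such zeros, and each zero lies in just one box.
\end{proof}

Fix $a\in A_1$. The polynomial $f(a,\cdot)-b$ is nonzero for all but at most one $b\in B$. By Claim~\ref{clm:boxes}, each such $b$ belongs to $f(a,G)$ for $O(m^{r-1})$ subgrids $G$. Thus
$$
\sum_G|f(a,G)|=O\left(m^{r-1}|B|+m^r\right).
$$
Summing over $a$ and averaging over the $m^r$ subgrids, we find a subgrid $G$ with
\begin{equation}\label{eq:avg}
\sum_{a\in A_1}|f(a,G)|=O\left(n|B|/m+n\right).
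\end{equation}
By Claim~\ref{clm:many}, we can choose a set $\Gamma$ of $N$ polynomials $f(\cdot,\mathbf y)$ with $\mathbf y\in G$. Then $\Gamma(a)\subset f(a,G)$, so by Corollary~\ref{cor:values} the left side of \eqref{eq:avg} is $\Omega(n^{3/2}N^{1/2})$. The term $n$ on the right is negligible in comparison, and we conclude that
$$
|B|=\Omega\left(m\,n^{1/2}N^{1/2}\right)=\Omega\left(n^{3/2}N^{\frac12-\frac1r}\right)=\Omega\left(n^{\frac52-\frac2r}\big/\log^{c+1}n\right).
$$
This is \eqref{eq:main}, since $\frac52-\frac2r=\frac{5r-4}{2r}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

As in~\cite{JR}, we finish by fixing the surplus variables.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rename the variables so that ${\rm rank}_{x_1}(f)=r$, and so that $J_T$ has a nonzero $r\times r$ minor $\Delta(x_2,\ldots,x_k)$ in the columns of $x_2,\ldots,x_{r+1}$. Since $\deg\Delta\le rD<n$, there is $(a_2,\ldots,a_k)\in A_2\times\cdots\times A_k$ at which $\Delta$ does not vanish. Put
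$$
g(x_1,\ldots,x_{r+1})=f(x_1,\ldots,x_{r+1},a_{r+2},\ldots,a_k).
$$
Then $\deg g\le D$, and $\Delta(x_2,\ldots,x_{r+1},a_{r+2},\ldots,a_k)$ is a nonzero $r\times r$ minor of the Jacobian matrix of the coefficient map of $g$. Hence ${\rm rank}_{x_1}(g)=r$. Proposition~\ref{prop:special} gives the required lower bound for $g(A_1,\ldots,A_{r+1})$, which is a subset of $f(A_1,\ldots,A_k)$.
\end{proof}

Theorem~\ref{thm:JR} follows by taking $D=\deg f$, since $\log^\kappa n=O_{\kappa,\eps}(n^\eps)$ for every $\eps>0$.

\end{document}
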